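\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\bV}{\mathbf V}
\newcommand{\ff}{\mathbf f}
\newcommand{\Id}{\mathrm I}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title[From Hartree--Fock to Landau's kinetic equation]{From the Hartree--Fock equation to\\ Landau's kinetic equation for Fermi liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

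\begin{abstract}
We consider the Hartree--Fock equation with a fixed short-range interaction, for states that vary on a large scale $1/\eps$. In this regime the exchange term has the same size as the direct term. We prove that, on times of order $1/\eps$, the Wigner transform converges at the rate $\eps^2$ to a solution of Landau's collisionless kinetic equation for Fermi liquids, and we solve the Cauchy problem for that equation. The data have finite Sobolev regularity and satisfy an operator-valued Penrose condition. This condition holds for small data, and for local Fermi--Dirac distributions with a repulsive interaction of any strength and short enough range.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Hartree--Fock equation at large scales}

The Hartree--Fock equation describes a gas of fermions through its one-particle density matrix $\Gamma(t)$, a self-adjoint operator on $L^2(\R^d)$, $d\ge1$:
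\begin{equation}\label{HF}
i\partial_t\Gamma=\Big[-\frac12\Delta+w_1*\rho_\Gamma-X_\Gamma,\ \Gamma\Big].
\end{equation}
Here $\rho_\Gamma(x)=\Gamma(x,x)$ is the density, and the exchange operator $X_\Gamma$ has kernel $w_2(x-y)\Gamma(x,y)$. For an unpolarized gas with $n_s$ spin states and pair potential $w$, one has $w_1=n_sw$ and $w_2=w$. We assume throughout that
\[
w_1,w_2\text{ are real even measures and }\int\la y\ra^n\,d|w_j|(y)<\infty\text{ for all }n,
\]
and we set $W_j(p)=(2\pi)^{-d}\int e^{-ip\cdot y}dw_j(y)$. This covers the screened Coulomb potential $e^{-|y|}/|y|$ in $\R^3$, as well as Dirac masses.

We keep the interaction fixed and let the state vary slowly. For $\eps\in(0,1]$, the Wigner transform $f_\eps$ in macroscopic variables is defined by
\begin{equation}\label{scaling}
\Gamma(t,x,y)=\frac1{(2\pi)^d}\int_{\R^d}e^{i(x-y)\cdot v}f_\eps\Big(\eps t,\eps\frac{x+y}2,v\Big)\,dv .
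\end{equation}
When $f_\eps$ is of order one, there are about $\eps^{-d}$ particles, and the range of the interaction is comparable to the distance between them. This is the scaling of Han-Kwan and Rousset \cite{HKR}, who discard the exchange term and obtain the Vlasov--Benney equation as $\eps\to0$. In this scaling the exchange term is not small. Our goal is to find the limit of the full equation \eqref{HF}.

\subsection{The Wigner equation and Landau's equation}

For $\theta\in\R$, let $a\star_\theta b=a(x-\theta D_v,v+\theta D_x)b$, where $D=-i\nabla$ and the quantization is that of Weyl. The Moyal and Poisson brackets are
\[
\{a,b\}_\eps=\frac i\eps\big(a\star_{\eps/2}b-a\star_{-\eps/2}b\big),\qquad
\{a,b\}_0=\nabla_va\cdot\nabla_xb-\nabla_xa\cdot\nabla_vb .
\]
Under the correspondence \eqref{scaling}, the operator $w_1*\rho_\Gamma-X_\Gamma$ has symbol $K_\eps f_\eps$, where
\[
K_\eps f(x,v)=\int_{\R^d}\big(W_1(\eps D_x)-W_2(v-v')\big)f(x,v')\,dv' .
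\]
Thus \eqref{HF} is equivalent to the Wigner equation
\begin{equation}\label{wigner}
\partial_tf_\eps+v\cdot\nabla_xf_\eps+\{K_\eps f_\eps,f_\eps\}_\eps=0 .
\end{equation}
Setting $\eps=0$ gives
\begin{equation}\label{landau}
\left\{
\begin{aligned}
&\partial_tf+\nabla_vh_f\cdot\nabla_xf-\nabla_xh_f\cdot\nabla_vf=0,\\
&h_f(t,x,v)=\frac{|v|^2}2+\int_{\R^d}\big(W_1(0)-W_2(v-v')\big)f(t,x,v')\,dv'.
\end{aligned}
\right.
\end{equation}
This is the collisionless kinetic equation of Landau's theory of Fermi liquids \cite{Landau1,Landau2}, with quasiparticle energy $h_f$ and interaction function $W_1(0)-W_2(v-v')$. Its formal derivation by a gradient expansion is classical in physics, see \cite{KB,BP}.

The energy $h_f$ is no smoother in $x$ than $f$, so the force loses a derivative. When $W_2$ is constant, \eqref{landau} is the Vlasov--Benney equation, which is ill-posed in Sobolev spaces near unstable profiles \cite{HKN}. A stability assumption is therefore needed. When $W_2$ is not constant, the velocity $\nabla_vh_f$ also depends on the solution, and the force is no longer determined by the density.

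\subsection{Previous results}

To our knowledge, neither the limit from \eqref{wigner} to \eqref{landau} nor the Cauchy problem for \eqref{landau} in Sobolev spaces has been treated for nonconstant $W_2$. The related work falls into three groups.

\medskip\noindent{\bf Interactions of macroscopic range.}
In the mean-field scaling, the limit from the Hartree equation to the Vlasov equation is well understood. We refer to \cite{LP,BPSS}, and to \cite{Smith} for convergence uniform in time at positive density. For the Hartree--Fock equation in that scaling, see \cite{GIMS,LS,CY}. There the exchange term is of lower order and does not appear in the limit.

\medskip\noindent{\bf Short-range interactions without exchange.}
The Vlasov--Benney equation was solved for one-bump data in dimension one in \cite{BB}, and under a Penrose condition \cite{Pen} in \cite{HKR16}. The closest work to ours is \cite{HKR}. For $w_2=0$, it proves uniform estimates and convergence on a short time interval, under a scalar quantum Penrose condition.

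\medskip\noindent{\bf Exchange at fixed Planck constant.}
The asymptotic stability of homogeneous equilibria was first studied for the Hartree equation in \cite{LewS}. It has been proved for \eqref{HF} with a small exchange term in \cite{CDSM,NY}. These results concern small perturbations of one equilibrium. The states \eqref{scaling} vary by an amount of order one over a region of size $1/\eps$.

\subsection{Main result}

We measure localization in velocity with the vector fields introduced in \cite{HKR}, which we normalize as
\[
V_\pm=v\pm\frac\eps2D_x .
\]
Their components commute with each other and with $v\cdot\nabla_x$. We fix $r=\lfloor d/2\rfloor+2$.

\begin{definition}
Let $\cI_j$ be the set of $\beta=(\beta_+,\beta_-)\in\mathbb N^d\times\mathbb N^d$ with $|\beta_\pm|\le j$, and let $V^\beta=V_+^{\beta_+}V_-^{\beta_-}$. For $\eps\in[0,1]$ we set
\[
\bV_\eps g=(V^\beta g)_{\beta\in\cI_r},\qquad \bV'_\eps g=(V^\beta g)_{\beta\in\cI_{r-1}},\qquad
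\|g\|_{\cH^m_\eps}=\|\bV_\eps g\|_{H^m(\R^{2d})}.
\]
\end{definition}

The space $\cH^m_0$ is $H^m$ with the weight $\la v\ra^{2r}$. Since $2v=V_++V_-$, we have, uniformly in $\eps$,
\begin{equation}\label{embed}
\|\la v\ra^rg\|_{H^m}\lesssim\|g\|_{\cH^m_\eps}\lesssim\|g\|_{\cH_0^{m+2r}} .
\end{equation}

For a unit vector $e$ and $\kappa\ge0$, let
\[
\nabla_{e,\kappa}u(v)=\int_{-1/2}^{1/2}e\cdot\nabla u(v+\sigma\kappa e)\,d\sigma .
\]
This is a centered difference quotient if $\kappa>0$, and a derivative if $\kappa=0$.

\begin{definition}
Let $\ff\in W^{3,1}(\R^d_v)$ be a real profile, and define $h_\ff$ as in \eqref{landau}. For $\Re\lambda>0$, the \emph{Penrose operator} of $\ff$ acts on $C^2_b(\R^d_v)$ by
\[
\cP_\ff(\lambda,e,\kappa)\phi(v)=\int_{\R^d}\big(W_1(\kappa e)-W_2(v-v')\big)
\frac{i\nabla_{e,\kappa}\ff(v')}{\lambda+i\nabla_{e,\kappa}h_\ff(v')}\,\phi(v')\,dv' .
\]
The profile is \emph{$c_0$-stable} if $\nabla^2h_\ff\ge c_0\Id$ on $\R^d$ and
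\begin{equation}\label{penrose}
\|\phi-\cP_\ff(\lambda,e,\kappa)\phi\|_{C^2}\ge c_0\|\phi\|_{C^2}
\quad\text{for all }\phi\in C^2_b,\ \Re\lambda>0,\ |e|=1,\ \kappa\ge0 .
\end{equation}
A function $f(x,v)$ is $c_0$-stable if every profile $f(x,\cdot)$ is. It is \emph{stable} if this holds for some $c_0>0$.
\end{definition}

The first requirement says that the effective mass of the quasiparticles is positive. When $w_2=0$, the operator $\cP_\ff$ has rank at most one, and its trace is, up to normalization, the quantum Penrose function of \cite{HKR}.

\begin{thm}\label{main}
There is an integer $m_0$, depending only on $d$, with the following property. Let $m\ge m_0$ and $M=m+2r+3$, and let $f^0$ be a real function satisfying:

\smallskip\noindent{\bf A1. Regularity.} $f^0\in\cH^M_0$.

\smallskip\noindent{\bf A2. Stability.} $f^0$ is stable.

\smallskip\noindent Then the following statements hold.

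\smallskip\noindent$\bullet$ {\bf The Cauchy problem for Landau's equation.} There are $T>0$, $c_0>0$ and a real solution of \eqref{landau} with datum $f^0$ such that
\begin{equation}\label{class}
f\in L^\infty(0,T;\cH^M_0)\cap C([0,T];\cH^{M-1}_0),\qquad f(t)\text{ is $c_0$-stable for all }t\in[0,T].
\end{equation}
A solution satisfying \eqref{class} is the only real solution in $C([0,T];\cH_0^{m_0})$ with this datum.

\smallskip\noindent$\bullet$ {\bf Convergence.} Let $[0,T]$ be any interval on which a solution satisfying \eqref{class} exists. There are $\eps_0,C>0$ such that, for $0<\eps\le\eps_0$ and every real $f^0_\eps$ with $\|f_\eps^0-f^0\|_{\cH^m_\eps}\le\eps_0$, equation \eqref{wigner} has a unique solution $f_\eps\in C([0,T];\cH^m_\eps)$ with datum $f^0_\eps$, and
\begin{equation}\label{rate}
\sup_{[0,T]}\|f_\eps-f\|_{\cH^m_\eps}\le C\big(\eps^2+\|f^0_\eps-f^0\|_{\cH^m_\eps}\big).
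\end{equation}
\end{thm}

We add a few comments.

\begin{itemize}
\item By \eqref{embed}, the convergence holds in $H^m$ with the weight $\la v\ra^r$. Since $\|\Gamma\|_{\rm HS}=(2\pi\eps)^{-d/2}\|f_\eps\|_{L^2}$, it also gives a relative error estimate for $\Gamma$ in Hilbert--Schmidt norm, up to the microscopic time $T/\eps$.

\item The choice $f^0_\eps=f^0$ gives the rate $\eps^2$. If $0\le f^0\le1$, the coherent state quantization $f_\eps^0=e^{\eps\Delta_{x,v}/4}f^0$ ensures the Pauli constraint $0\le\Gamma\le1$, with an initial error $O(\eps)$.

\item Suppose that $\cP_\ff(\lambda,e,\kappa)\phi=\phi\ne0$ with $\kappa>0$. Then the linearization of \eqref{wigner} at $\ff$ has the solution
\[
e^{\kappa(\lambda t+ie\cdot x)/\eps}\,\frac{i\phi\nabla_{e,\kappa}\ff}{\lambda+i\nabla_{e,\kappa}h_\ff},
\]
which rules out uniform linear estimates. Condition \eqref{penrose} excludes such modes, with a margin. The uniqueness statement only uses the case $\kappa=0$.

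\item The theorem starts from the Hartree--Fock equation and makes no claim about the many-body problem. It does not cover a sharp Fermi surface, undamped collective modes, or the unscreened Coulomb potential.
\end{itemize}

\subsection{Examples of stable data}

The next result is proved in Appendix \ref{app}. None of its thresholds involves $\eps$.

\begin{prop}\label{examples}
Let $f\in\cH_0^{m_0}$ be real.
\begin{itemize}
\item[(i)] If $f$ is $c_0$-stable, then every real $\tilde f$ with $\sup_x\|(\tilde f-f)(x,\cdot)\|_{W^{3,1}}$ small enough is $c_0/2$-stable. In particular, small data are stable, whatever the signs of $w_1$ and $w_2$.
\item[(ii)] Suppose that each profile $f(x,\cdot)$ either vanishes or has the form $G_x(|v-u(x)|^2)$ with $G_x'<0$. Let $w$ be an admissible measure with $\int dw\ge0$, let $W$ be its transform, and let $n_s\ge1$. If $\varrho>0$ is small enough, then $f$ is stable for the interaction $W_1=n_sW(\varrho\,\cdot)$, $W_2=W(\varrho\,\cdot)$.
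\end{itemize}
\end{prop}

In (ii), $\varrho$ is the range of the potential, and neither $f$ nor $\int dw$ has to be small. An example is the local Fermi--Dirac distribution
\[
f(x,v)=\Big(1+\exp\frac{|v-u(x)|^2/2+|x|^2-\mu}{\vartheta(x)}\Big)^{-1},\qquad u,\vartheta\in C_b^\infty,\quad\inf\vartheta>0,\quad\mu\in\R.
\]

\subsection{Notations}

We write $z=(x,v)$, with dual variable $\zeta=(k,\eta)$, and $H^{0,n}=L^2_xH^n_v$. The norm of $C^n_b$ is $\|\cdot\|_{C^n}$. If $a(z)=\int e^{iz\cdot\zeta}\,\widehat a(d\zeta)$ for a finite measure $\widehat a$, we set $|a|_n=\int\la\zeta\ra^n|\widehat a|(d\zeta)$. We also set
\[
a\circ b=\int_{-1/2}^{1/2}a\star_{\sigma\eps}b\,d\sigma,\qquad\rho_\eta[g](x)=\int_{\R^d}e^{-i\eta\cdot v}g(x,v)\,dv .
\]
The value $\eps=0$ is allowed unless stated otherwise. Implicit constants never depend on $\eps$, nor on the parameter $\delta$ introduced in Section \ref{sec:av}.

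\section{Strategy and organization of the paper}

\subsection{Strategy}

The heart of the proof is an $L^2$ estimate, uniform in $\eps$, for the linearized equation
\begin{equation}\label{lin}
\partial_tg+Lg+\cB g=S,\qquad Lg=v\cdot\nabla_xg+\{K_\eps f,g\}_\eps,\qquad\cB g=\{K_\eps g,f\}_\eps .
\end{equation}
The operator $\cB$ loses one derivative in $x$. We follow the main idea of \cite{HKR}, which goes back to \cite{HKR16} in the classical case. Integration in time and velocity along the quantum flow gives this derivative back. Thus, if $\cD$ is the Duhamel operator of $L$, the product $\cD\cB$ is bounded. It is not small, even for short times, and $\Id+\cD\cB$ has to be inverted by means of the Penrose condition and a large parameter.

In \cite{HKR}, both steps rest on a Fourier integral parametrix whose phase is close to that of free transport. Exchange changes the group velocity at order one, so free transport is no longer the right model. We carry out the two steps in another way.

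\medskip\noindent$\bullet$ {\bf Quantum averaging lemma.}
We transport the position observable by the quantum flow. Its bracket commutes exactly with $\partial_t+L$. Because the effective mass is positive, this lets us trade $(t-s)\nabla_x$ for velocity derivatives at the times $s$ and $t$. The argument combines a form of Egorov's theorem (see \cite{Zwo}) with the vector field method (see \cite{Smu} for Vlasov equations). A $TT^*$ argument, as in Kato's theory of smooth operators \cite{Kato}, then gains half a derivative on the source and half a derivative on velocity averages, the exponent known from \cite{GLPS}.

\medskip\noindent$\bullet$ {\bf Freezing the coefficients.}
At frequency $k$, the kernel of $\cD\cB$ is concentrated on $t-s\lesssim1/|k|$. On such times we can compare the flow with that of the homogeneous Hamiltonian $h_f(y,v)$, where $y$ is a nearby point. The frozen problem is solved by the Laplace transform, and its symbol is $\Id-\cP$.

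\medskip\noindent$\bullet$ {\bf Nonlinear estimates.}
The resulting estimate for \eqref{lin} loses no derivative. We can therefore differentiate \eqref{wigner} and treat all the commutators as sources.

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the bilinear estimates. Section \ref{sec:av} proves the averaging lemma, and Section \ref{sec:lin} the estimate for \eqref{lin}. The proof of Theorem \ref{main} is completed in Section \ref{sec:end}.

\section{Preliminaries for the Wigner equation}\label{sec:prelim}

\subsection{Twisted products}

If $|a|_0<\infty$, then
\begin{equation}\label{star1}
(a\star_\theta b)(x,v)=\int e^{iz\cdot\zeta}\,b(x+\theta\eta,v-\theta k)\,\widehat a(d\zeta).
\end{equation}
Hence $a\star_\theta$ is bounded on $H^n$ and on $C^n_b$, with norm $\lesssim|a|_n$. Writing $b(x,v)=\int e^{i\eta'\cdot v}\check b(x,\eta')\,d\eta'$, we also have
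\begin{equation}\label{star2}
\big(e^{i\eta\cdot v}u(x)\big)\star_\theta b=\int e^{i(\eta+\eta')\cdot v}\,u(x-\theta\eta')\,\check b(x+\theta\eta,\eta')\,d\eta' .
\end{equation}
Plancherel's theorem in $v$ and the Sobolev product rule in $x$ give
\begin{equation}\label{product}
\|(e^{i\eta\cdot v}u)\star_\theta b\|_{L^2}\lesssim\|u\|_{H^j}\|b\|_{H^l},\qquad j,l\ge0,\quad j+l\ge r-1 .
\end{equation}

For real $a$, the operator $a\star_\theta$ is self-adjoint. The operator $\{a,\cdot\}_\eps$ is then skew-symmetric, and it preserves real functions. Moreover, $a\star_\theta$ is a semiclassical Weyl operator on $\R^{2d}$ with parameter $|\theta|$. The Calder\'on--Vaillancourt theorem and the composition formula \cite[Chapter 4]{Zwo} provide an integer $n_1=n_1(d)$ such that, for $|\theta|\le1$,
\begin{equation}\label{CV}
\begin{aligned}
\|a\star_\theta b\|_{L^2}&\lesssim\|a\|_{C^{n_1}}\|b\|_{L^2},\\
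\|a\star_\theta(a'\star_\theta b)-(aa')\star_\theta b\|_{L^2}&\lesssim|\theta|\,\|a\|_{C^{n_1}}\|a'\|_{C^{n_1}}\|b\|_{L^2}.
\end{aligned}
\end{equation}
We fix
\[
n_2=n_1+2d+8,\qquad m_0=n_2+r .
\]

By \eqref{star1}, the product $\star_\theta$ obeys the Leibniz rule, and
\begin{align}
i\partial_\theta(a\star_\theta b)&=\nabla_va\star_\theta\nabla_xb-\nabla_xa\star_\theta\nabla_vb,\label{dtheta}\\
V_\pm(a\star_\theta b)&=a\star_\theta V_\pm b+(\theta\pm\eps/2)(D_xa)\star_\theta b.\label{Vstar}
\end{align}
Integrating \eqref{dtheta} in $\theta$, and iterating \eqref{Vstar} with $\theta=\pm\eps/2$, we find
\begin{align}
\{a,b\}_\eps&=\nabla_va\circ\nabla_xb-\nabla_xa\circ\nabla_vb,\label{bracket}\\
V^\beta\{a,b\}_\eps&=\{a,V^\beta b\}_\eps+i\sum_\pm\sum_{0\ne\nu\le\beta_\pm}\binom{\beta_\pm}{\nu}(\pm\eps)^{|\nu|-1}(D_x^\nu a)\star_{\pm\eps/2}V_\pm^{\beta_\pm-\nu}V_\mp^{\beta_\mp}b.\label{Vbracket}
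\end{align}
As observed in \cite{HKR}, at most $r$ derivatives fall on $a$ when $\beta\in\cI_r$, although $V^\beta$ may have order $2r$.

\subsection{Bilinear estimates}

The mean field is a superposition of velocity averages:
\begin{equation}\label{Krep}
K_\eps g=W_1(\eps D_x)\rho_0[g]-(2\pi)^{-d}\int e^{i\eta\cdot v}\rho_\eta[g]\,dw_2(\eta).
\end{equation}
Hence $K_\eps$ commutes with $\nabla_x$ and $\nabla_v$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{wiener}
|K_\eps g|_n\lesssim\|\la v\ra^rg\|_{H^{n+r}} .
\end{equation}
After a Fourier transform in $x$, the operator $V^\beta$ becomes multiplication by $p^\beta_{\eps k}$, where
\[
p_\xi^\beta(v)=(v+\xi/2)^{\beta_+}(v-\xi/2)^{\beta_-}.
\]
The next lemma is a variant of the density estimate of \cite{HKR}, with negative regularity in $v$.

\begin{lem}\label{trace}
For $j\in\{r-1,r\}$ and $\xi,\eta\in\R^d$,
\[
\la\xi\ra^j\Big|\int e^{-i\eta\cdot v}u(v)\,dv\Big|\lesssim\la\eta\ra^2\sum_{\beta\in\cI_j}\|p^\beta_\xi u\|_{H^{-2}(\R^d)} .
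\]
\end{lem}

\begin{proof}
Let $\Sigma=\sum_{\beta\in\cI_j}(p_\xi^\beta)^2\simeq\la v+\xi/2\ra^{2j}\la v-\xi/2\ra^{2j}$. A derivative of $p^\beta_\xi$ is a linear combination of polynomials of the same family. Therefore
\[
|\partial_v^\alpha(p_\xi^\beta/\Sigma)|\lesssim\Sigma^{-1/2}\lesssim\la\xi\ra^{-j}\sum_\pm\la v\pm\xi/2\ra^{-j}.
\]
Since $j>d/2$, this gives $\|e^{-i\eta\cdot v}p_\xi^\beta/\Sigma\|_{H^2}\lesssim\la\eta\ra^2\la\xi\ra^{-j}$. We conclude by writing $u=\sum_\beta(p^\beta_\xi/\Sigma)\,p^\beta_\xi u$.
\end{proof}

Let $\beta\in\cI_r$. By \eqref{bracket}--\eqref{Krep}, the function $V^\beta\{K_\eps g,b\}_\eps$ is a finite sum of integrals of \emph{elementary terms}
\begin{equation}\label{elem}
\big(e^{i\eta\cdot v}\,\mathfrak m(D_x)\rho_\eta[g]\big)\star_\theta b' .
\end{equation}
The integrals are taken against measures in $(\eta,\theta)$ that do not depend on $g$ or $b$. These measures are supported in $|\theta|\le\eps/2$, and their moments are bounded uniformly in $\eps$. There are two types of terms:
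\begin{itemize}
\item[(a)] $\mathfrak m=1$, and $b'$ is a component of $\nabla_x\bV_\eps b$;
\item[(b)] $\mathfrak m(k)=\eps^{|\nu|-1}k^\nu$ or $\eps^{|\nu|-1}k^\nu W_1(\eps k)$ with $1\le|\nu|\le r$, and $b'$ is a component of $\bV_\eps b$ or of $\nabla_v\bV_\eps b$.
\end{itemize}
In case (b),
\begin{equation}\label{mbound}
|\mathfrak m(k)|\lesssim|k|\la\eps k\ra^{r-1},\qquad|\nabla\mathfrak m(k)|\lesssim\la\eps k\ra^r .
\end{equation}

\begin{lem}\label{bilinear}
If $j,l\ge0$ and $j+l\ge r-1$, then
\[
\|\{K_\eps g,b\}_\eps\|_{\cH^0_\eps}\lesssim\|g\|_{\cH_\eps^{j+1}}\|b\|_{\cH_\eps^{l+1}},\qquad
\eps\|\{K_\eps g,b\}_\eps\|_{\cH^0_\eps}\lesssim\|g\|_{\cH_\eps^{j}}\|b\|_{\cH_\eps^{l}} .
\]
Consequently, for $m\ge r$,
\begin{equation}\label{bilm}
\|\{K_\eps g,b\}_\eps\|_{\cH_\eps^{m-1}}+\eps\|\{K_\eps g,b\}_\eps\|_{\cH_\eps^m}\lesssim\|g\|_{\cH_\eps^m}\|b\|_{\cH_\eps^m}.
\end{equation}
\end{lem}

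\begin{proof}
Lemma \ref{trace} gives $\|\la\eps D_x\ra^r\rho_\eta[g]\|_{H^j}\lesssim\la\eta\ra^2\|g\|_{\cH^j_\eps}$. The first estimate follows by applying \eqref{product} to each elementary term. For the second, multiply \eqref{Vbracket} by $\eps$ and use the definition of the bracket instead of \eqref{bracket}. Only the operators $(\eps D_x)^\nu$ with $|\nu|\le r$ then act on $\rho_\eta[g]$, and \eqref{product} applies again. Finally, $\|g\|_{\cH_\eps^m}\simeq\sum_{|\alpha|\le m}\|\partial^\alpha g\|_{\cH^0_\eps}$, so \eqref{bilm} follows from the Leibniz rule.
\end{proof}

Free transport is a strongly continuous group on $\cH^m_\eps$. By \eqref{bilm} and Picard iteration, \eqref{wigner} has a unique maximal solution in $\cH_\eps^m$ for each datum, when $\eps>0$ and $m\ge r$. This solution is real if the datum is, and it continues as long as its norm stays bounded.

\begin{lem}\label{consistency}
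Let $\mathcal E_\eps(f)=\{K_\eps f,f\}_\eps-\{K_0f,f\}_0$. For $m\ge r$,
\[
\|\mathcal E_\eps(f)\|_{L^2}\lesssim\eps^2\|\la v\ra^rf\|_{H^{r+2}}^2,\qquad
\|\mathcal E_\eps(f)\|_{\cH^m_\eps}\lesssim\eps^2\|f\|^2_{\cH_0^{m+2r+3}} .
\]
\end{lem}

\begin{proof}
Since $W_1$ is even, $|W_1(\eps k)-W_1(0)|\lesssim\eps^2|k|^2$. The bracket $\{a,b\}_\eps$ is the average of \eqref{dtheta} over $|\theta|\le\eps/2$. In its Taylor expansion at $\theta=0$, the linear term has average zero. Thus $\eps^{-2}\mathcal E_\eps(f)$ is a superposition, as above, of terms $(e^{i\eta\cdot v}u)\star_\theta\partial^\alpha f$ with $|\alpha|\le3$ and $\|u\|_{H^j}\lesssim\|\la v\ra^rf\|_{H^{j+3}}$. The first bound follows from \eqref{product}. For the second, \eqref{Vstar} shows that $V^\beta$ puts at most $2r$ derivatives on $u$. We conclude with the Leibniz rule, \eqref{product} and \eqref{embed}.
\end{proof}

\section{A quantum averaging lemma with exchange}\label{sec:av}

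In this section $a(t,z)$ is a given real symbol, continuous in $t\in[0,T]$ for the norm $|\cdot|_{n_2}$. We set $h=|v|^2/2+a$ and assume that
\begin{equation}\label{hypa}
|a(t)|_{n_2}\le R,\qquad\nabla_v^2h\ge c\,\Id,\qquad 0\le\eps\le\delta,\qquad T\le\delta .
\end{equation}
Here $\delta\le1/4$ is small enough in terms of $c$ and $R$, and constants may depend on $c$ and $R$.

Let $L=v\cdot\nabla_x+\{a,\cdot\}_\eps$, and let $\cU(t,s)$ be the propagator of $\partial_t+L$. For $\eps>0$ it is obtained by a bounded perturbation of free transport, and for $\eps=0$ by characteristics. It is unitary on $L^2$. We have
\begin{equation}\label{comm}
[\partial^\alpha,L]u=\sum_{0\ne\alpha'\le\alpha}\binom{\alpha}{\alpha'}\big(\nabla_v\partial^{\alpha'}h\circ\nabla_x\partial^{\alpha-\alpha'}u-\nabla_x\partial^{\alpha'}h\circ\nabla_v\partial^{\alpha-\alpha'}u\big).
\end{equation}
Together with \eqref{Vbracket}, this shows that $\cU(t,s)$ preserves $H^3$ and $\cH^3_\eps$. We write $\tau=t-s$, which may have either sign.

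\subsection{The transported position}

\begin{lem}\label{egorov}
Let $n=n_1+d+5$. The solution of $(\partial_t+L)u=S$, $u|_{t=s}=0$ satisfies
\[
\|u(t)\|_{C^{n_1+4}}\lesssim\Big|\int_s^t\|S(t')\|_{C^n}\,dt'\Big| .
\]
\end{lem}

\begin{proof}
For each $\eps$ the solution exists in $C^n_b$, by iteration or by characteristics. To obtain a uniform bound, fix $z_0\in\R^{2d}$ and let $\omega=\la(x-tv,v)-z_0\ra^{-d-1}$. This weight belongs to $L^2(\R^{2d})$, commutes with $\partial_t+v\cdot\nabla_x$, and satisfies
\[
|\omega(z)-\omega(z+z')|\lesssim|z'|\la z'\ra^{d+1}\omega(z+z'),\qquad \omega(z)\lesssim\la z'\ra^{d+1}\omega(z+z').
\]
The translation in \eqref{star1} has length at most $\eps|\zeta|$ when $|\theta|\le\eps/2$. Hence
\[
\|\omega\{a,u\}_\eps-\{a,\omega u\}_\eps\|_{L^2}\lesssim|a|_{d+2}\|\omega u\|_{L^2},\qquad
\|\omega(b\circ u)\|_{L^2}\lesssim|b|_{d+1}\|\omega u\|_{L^2},
\]
and these bounds are immediate for $\eps=0$. By \eqref{comm}, for $|\alpha|\le n$,
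\[
\|(\partial_t+L)(\omega\partial^\alpha u)\|_{L^2}\lesssim\|S\|_{C^n}+\sum_{|\alpha'|\le n}\|\omega\partial^{\alpha'}u\|_{L^2}.
\]
Unitarity and Gronwall's lemma bound the last sum by $C|\int_s^t\|S\|_{C^n}|$, uniformly in $z_0$. The local Sobolev embedding in $\R^{2d}$ finishes the proof.
\end{proof}

\begin{lem}\label{position}
The solution $q=(q_1,\dots,q_d)$ of $(\partial_t+L)q=0$, $q|_{t=s}=x$ has the following properties for $\tau\neq0$. The matrices $\mathsf A_{jl}=\partial_{x_l}q_j$ and $\mathsf B_{jl}=-\tau^{-1}\partial_{v_l}q_j$ are real and uniformly bounded in $C^{n_1+3}$, and the symmetric part of $\mathsf B$ is at least $\frac c2\Id$.
\end{lem}

\begin{proof}
Let
\[
q^0(t,x,v)=x-\int_s^t(\nabla_vh)\big(t',x-(t-t')v,v\big)\,dt' .
\]
Then $(\partial_t+v\cdot\nabla_x)q^0=-\nabla_va$, while $\{a,x\}_\eps=\nabla_va$. Hence $(\partial_t+L)q^0=\{a,q^0-x\}_\eps$. The gradient of $q^0-x$ is $O(|\tau|)$ in $C^n$, with $n$ as in Lemma \ref{egorov}. By \eqref{bracket}, so is this bracket. Lemma \ref{egorov} then gives $q=q^0+O(\tau^2)$ in $C^{n_1+4}$. Therefore, in $C^{n_1+3}$,
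\[
\mathsf A=\Id+O(|\tau|),\qquad\mathsf B=\frac1\tau\int_s^t(\nabla_v^2h)\big(t',x-(t-t')v,v\big)\,dt'+O(|\tau|).
\]
The lemma follows for $\delta$ small.
\end{proof}

\subsection{Phase mixing}

\begin{prop}\label{mixing}
For $s,t\in[0,T]$,
\[
\|\la\tau D_x\ra^2\,\cU(t,s)g\|_{H^{0,-2}}+\|\cU(t,s)\la\tau D_x\ra^2g\|_{H^{0,-2}}\lesssim\|g\|_{H^{0,2}} .
\]
\end{prop}

\begin{proof}
We may assume that $g$ is a Schwartz function and $\tau\ne0$. Write $\cU=\cU(t,s)$. Free transport preserves the bracket, and the bracket satisfies the Jacobi identity. Hence $\{q_j,\cU g\}_\eps$ is annihilated by $\partial_t+L$. At $t=s$ it equals $-\partial_{v_j}g$. By \eqref{bracket},
\begin{equation}\label{key}
B\,\tau\nabla_x\,\cU g=\cU\nabla_vg-A\nabla_v\,\cU g ,
\end{equation}
where $Au=\mathsf A\circ u$ and $Bu=\mathsf B\circ u$ act on $L^2(\R^{2d};\mathbb C^d)$.

Write the symmetric part of $\mathsf B$ as $\frac c4\Id+\mathsf C^2$, with $\mathsf C$ real, symmetric and bounded in $C^{n_1}$. By \eqref{CV},
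\[
\Re\la Bu,u\ra\ge\Big(\frac c4-C\eps\Big)\|u\|_{L^2}^2\ge\frac c8\|u\|_{L^2}^2 ,
\]
so $B^{-1}$ is uniformly bounded. Conjugating $A$ or $B$ by a translation of $\R^{2d}$ translates its symbol. By \eqref{CV} and Lemma \ref{position}, the iterated commutators of $A$, $B$, and hence $B^{-1}$, with up to three derivatives are bounded on $L^2$. It follows that $B^{-1}$, $B^{-1}A$ and their commutators with $\nabla_x$ are bounded on $H^{0,j}$ for $|j|\le2$.

Applying $B^{-1}$ to \eqref{key} now gives $\|\tau\nabla_x\cU g\|_{H^{0,-1}}\lesssim\|g\|_{H^{0,1}}$. Applying $\tau\nabla_xB^{-1}$ gives
\[
\|\tau^2\nabla_x^2\cU g\|_{H^{0,-2}}\lesssim\|\tau\nabla_x\cU\nabla_vg\|_{H^{0,-2}}+\|\tau\nabla_x\cU g\|_{H^{0,-1}}+\|g\|_{H^{0,1}}\lesssim\|g\|_{H^{0,2}} .
\]
This bounds the first term of the statement. The second follows by duality, since $\cU(t,s)^*=\cU(s,t)$.
\end{proof}

\subsection{The averaging lemma}

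The large parameter $1/\delta$ enters through the multiplier $\Lambda=\delta^{-1}+|D_x|$ and the dual norms
\[
\|g\|_X=\|\Lambda^{1/2}g\|_{L^2(0,T;H^{0,-2})},\qquad\|S\|_{X'}=\|\Lambda^{-1/2}S\|_{L^2(0,T;H^{0,2})} .
\]
Let $\cD S(t)=\int_0^t\cU(t,s)S(s)\,ds$.

\begin{thm}\label{averaging}
Under \eqref{hypa}, the function $g=\cU(\cdot,0)g_0+\cD(S_1+S_2)$ satisfies
\[
\|g\|_{L^\infty(0,T;L^2)}+\|g\|_X\lesssim\|g_0\|_{L^2}+\|S_1\|_{L^1(0,T;L^2)}+\|S_2\|_{X'} .
\]
The estimate remains true if $\bV_\eps$, or $\bV'_\eps$, is inserted in every norm.
\end{thm}

\begin{proof}
By density we may take smooth and decaying data. For $N\in\delta^{-1}2^{\mathbb N}$, let $P_N$ be the Fourier projection on $\{N\le\Lambda<2N\}$, and write $\bar N=\max(N,N')$. Suppose that a family of operators $E(t,s)$ satisfies
\begin{equation}\label{block}
\|P_{N'}E(t,s)P_N\|_{H^{0,2}\to H^{0,-2}}\le\varphi(|\tau|\bar N).
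\end{equation}
We have
\[
\sum_N\int_\R\sqrt{NN'}\,\varphi(|\tau|\bar N)\,d\tau=2\|\varphi\|_{L^1(\R_+)}\sum_N\frac{\sqrt{NN'}}{\bar N}\lesssim\|\varphi\|_{L^1(\R_+)} .
\]
Schur's test in the variables $(s,N)$ and $(t,N')$ therefore gives
\begin{equation}\label{schur}
\Big\|\int_0^TE(t,s)S(s)\,ds\Big\|_X\lesssim\|\varphi\|_{L^1(\R_+)}\|S\|_{X'} .
\end{equation}

Since $|\tau|\le\delta$, we have $\la\tau\Lambda\ra\simeq\la\tau D_x\ra$. By Proposition \ref{mixing}, \eqref{block} holds with $\varphi=C\la\cdot\ra^{-2}$ when $E(t,s)$ is $\cU(t,s)$ times any indicator function of $(t,s)$. This proves $\|\cD S\|_X\lesssim\|S\|_{X'}$. It also gives
\[
\|\cD S(t)\|_{L^2}^2=\int_0^t\!\!\int_0^t\la\cU(s',s)S(s),S(s')\ra\,ds\,ds'\lesssim\|S\|_{X'}^2 .
\]
By duality and unitarity, $\|\cU(\cdot,s)g_0\|_X\lesssim\|g_0\|_{L^2}$ for every $s$. Minkowski's inequality then handles $S_1$.

Finally, $V^\beta g$ solves the same equation, with data $V^\beta g_0$, $V^\beta S_j$ and the additional source $[L,V^\beta]g$. By \eqref{Vbracket}, the $L^2$ norm of this source is at most $C\sum_{\beta'\le\beta,\,\beta'\ne\beta}\|V^{\beta'}g\|_{L^2}$. The weighted estimates follow by induction on $|\beta|$.
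\end{proof}

\section{Penrose stability and the linearized equation}\label{sec:lin}

This section proves the following estimate.

\begin{prop}\label{linear}
For all $c_0,R>0$ there are $\delta,C>0$ with the following property. Let $0\le\eps\le\delta$ and $T\le\delta$. Let $f_*$ be $c_0$-stable with $\|f_*\|_{\cH_0^{m_0}}\le R$, and let $f\in C([0,T];\cH_\eps^{m_0})$ be a real function such that
\begin{equation}\label{close}
\sup_{[0,T]}\|\bV_\eps f(t)-\bV_0f_*\|_{H^{m_0}}\le\delta .
\end{equation}
Let $g\in C([0,T];\cH^0_\eps)$ solve \eqref{lin}. If $\eps=0$, assume also that $g\in C([0,T];\cH^1_0)$. Then
\[
\|g\|_{L^\infty(0,T;\cH^0_\eps)}\le C\big(\|g(0)\|_{\cH^0_\eps}+\|S\|_{L^1(0,T;\cH^0_\eps)}\big).
\]
\end{prop}

Set $a=K_\eps f$ and $a_*=K_0f_*$. Since $2v=V_++V_-$, assumption \eqref{close} implies $\|\la v\ra^r(f-f_*)\|_{H^{m_0}}\lesssim\delta$. Also $\nabla_vK_\eps=\nabla_vK_0$. By \eqref{wiener},
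\begin{equation}\label{aclose}
|a|_{n_2}+|a_*|_{n_2}\lesssim1,\qquad|\nabla_v(a-a_*)|_1\lesssim\delta .
\end{equation}
Thus \eqref{hypa} holds with $c=c_0/2$ when $\delta$ is small.

For $y\in\R^d$ we introduce the frozen operators
\[
L_y=v\cdot\nabla_x+\{a_*(y,\cdot),\,\cdot\,\}_\eps,\qquad\cB_yG=\{K_\eps G,f_*(y,\cdot)\}_\eps ,
\]
where $a_*(y,\cdot)$ and $f_*(y,\cdot)$ are functions of $v$ alone. Let $\cU_y$ and $\cD_y$ be the propagator and the Duhamel operator of $L_y$. They commute with $V_\pm$. Since $|a_*(y,\cdot)|_{n_2}\le|a_*|_{n_2}$, Section \ref{sec:av} applies to them, uniformly in $y$.

\subsection{The frozen problem}

\begin{lem}\label{frozen}
If $\bV'_\eps G\in X$, then $\|\bV_\eps'G\|_X\lesssim\|\bV'_\eps(\Id+\cD_y\cB_y)G\|_X$, uniformly in $y$.
\end{lem}

\begin{proof}
Let $H=(\Id+\cD_y\cB_y)G$ and $\ff=f_*(y,\cdot)$. Take the Fourier transform in $x$, fix $k\ne0$, and set $e=k/|k|$ and $\kappa=\eps|k|$. Let $\mathbf H_\pm$ be the Hilbert spaces of functions of $v$ with squared norms $\sum_{\beta\in\cI_{r-1}}\|p^\beta_{\eps k}u\|^2_{H^{\pm2}}$.

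The operator $K_\eps$ becomes the integral operator $\mathsf K$ with kernel $W_1(\kappa e)-W_2(v-v')$. The operator $L_y$ becomes multiplication by $i|k|\nabla_{e,\kappa}h_\ff$. Finally $\cB_y=-|k|\mathsf M\mathsf K$, where $\mathsf M$ is multiplication by $i\nabla_{e,\kappa}\ff$. We claim that
\begin{equation}\label{KM}
\|\mathsf K\|_{\mathbf H_-\to C^2_b}\lesssim\la\kappa\ra^{1-r},\qquad\|\mathsf M\|_{C^2_b\to\mathbf H_+}\lesssim\la\kappa\ra^{r-1}.
\end{equation}
The first bound follows from \eqref{Krep} and Lemma \ref{trace}. For the second, Sobolev embedding in $x$ gives $\|\la v\ra^{2r}\ff\|_{H^3}\lesssim1$, which is enough if $\kappa\le1$. If $\kappa\ge1$, we write $\kappa\nabla_{e,\kappa}\ff=\ff(\cdot+\eps k/2)-\ff(\cdot-\eps k/2)$. For either sign, $p^\beta_{\eps k}$ and its derivatives are bounded by $C\la\kappa\ra^{r-1}\la v\pm\eps k/2\ra^{2r-2}$. This proves \eqref{KM}.

The function $\phi=\mathsf KG$ solves, in $C^2_b$, the Volterra equation
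\[
\phi(t)-|k|\int_0^t\mathsf K\,e^{-i(t-s)|k|\nabla_{e,\kappa}h_\ff}\,\mathsf M\phi(s)\,ds=\mathsf KH(t).
\]
Its kernel is bounded, because $\nabla_{e,\kappa}\ff\in L^1$. Extend $H$ by zero for $t>T$, and extend $\phi$ by solving the equation. Then $\phi$ grows at most exponentially. For $\Re\lambda$ large, the Laplace transforms satisfy
\begin{equation}\label{laplace}
\mathsf M\widetilde\phi(\lambda)=\mathsf M\big(\Id-\cP_\ff(\lambda/|k|,e,\kappa)\big)^{-1}\mathsf K\widetilde H(\lambda).
\end{equation}
The operator $\Id-\cP_\ff$ is holomorphic in $\Re\lambda>0$ and invertible for $\Re\lambda$ large. By \eqref{penrose}, the set where it is invertible is open and closed in the half-plane. It is therefore invertible throughout, with inverse bounded by $1/c_0$.

By \eqref{KM}, the multiplier in \eqref{laplace} is a uniformly bounded holomorphic function with values in $\mathcal L(\mathbf H_-,\mathbf H_+)$. The Paley--Wiener theorem and the uniqueness of the Laplace transform give
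\[
\|\cB_yG\|_{L^2(0,T;\mathbf H_+)}\lesssim|k|\,\|H\|_{L^2(0,T;\mathbf H_-)} .
\]
Integrating in $k$, we obtain $\|\bV_\eps'\cB_yG\|_{X'}\lesssim\|\bV'_\eps H\|_X$. Since $G=H-\cD_y\cB_yG$, Theorem \ref{averaging} concludes the proof.
\end{proof}

\subsection{Localization}

Choose a Schwartz function $\chi$ with $\|\chi\|_{L^2(\R^d)}=1$ and Fourier transform supported in the unit ball. Set
\[
\chi_\delta=\delta^{-d/4}\chi(\cdot/\sqrt\delta),\qquad(\cJ g)(y,x,v)=\chi_\delta(x-y)\,g(x,v).
\]
From now on, the norm of a function that depends on $y$ includes the $L^2$ norm in $y$. We denote by $L_\sharp,\cU_\sharp,\cD_\sharp,\cB_\sharp$ the operators that act as $L_y,\cU_y,\cD_y,\cB_y$ for each $y$.

After a Fourier transform in $y$, $\cJ g$ becomes the family $(e^{-i\xi\cdot x}g)_\xi$, measured in $L^2$ of a probability measure supported in $|\xi|\le\delta^{-1/2}$. Such a shift in frequency changes $\Lambda$ by a factor of at most two. Therefore
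\begin{equation}\label{J1}
\|Q\cJ g\|_{H^{0,j}}\simeq\|Qg\|_{H^{0,j}}\qquad\text{for }Q=\Lambda^{\pm1/2}\text{ or }\la\tau\Lambda\ra^{\pm2}.
\end{equation}
Since $\la\eps k\ra\le\delta\Lambda$, the bounds \eqref{mbound} give, for a multiplier of type (b),
\begin{equation}\label{J2}
\|\Lambda^{-1/2}[\cJ,\mathfrak m(D_x)]u\|_{L^2}\lesssim\sqrt\delta\,\|\Lambda^{1/2}\la\eps D_x\ra^{r-1}u\|_{L^2}.
\end{equation}
A commutator of $\cJ$ with $V_\pm$ replaces $\chi$ by one of its derivatives and gains a factor $\eps/\sqrt\delta\le\sqrt\delta$. Hence
\begin{equation}\label{J3}
\|\bV_\eps'\cJ g-\cJ\bV_\eps'g\|_Z\lesssim\sqrt\delta\,\|\bV_\eps'g\|_Z,\qquad Z=X\text{ or }X'.
\end{equation}

\begin{lem}\label{freezeB}
We have
\[
\|\bV_\eps\cB g\|_{X'}\lesssim\|\bV'_\eps g\|_X,\qquad
\|\bV'_\eps(\cJ\cB-\cB_\sharp\cJ)g\|_{X'}\lesssim\sqrt\delta\,\|\bV'_\eps g\|_X .
\]
\end{lem}

The first estimate gains a weight, which will be spent in Lemma \ref{freezeD}.

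\begin{proof}
If $\Theta(x)$ takes values in a Hilbert space, then
\begin{equation}\label{mult}
\|\Lambda^{-1/2}(u\Theta)\|_{L^2}\lesssim\big(\|\Theta\|_{L^\infty}+\delta\|\nabla_x\Theta\|_{L^\infty}\big)\|\Lambda^{-1/2}u\|_{L^2}.
\end{equation}
Indeed, the adjoint map satisfies the corresponding bounds with $\Lambda^0$ and $\Lambda^1$, and we interpolate. Applying \eqref{mult} in \eqref{star2} for each $\eta'$, and using Sobolev embedding in $x$, we get
\begin{equation}\label{prod2}
\|\Lambda^{-1/2}((e^{i\eta\cdot v}u)\star_\theta b)\|_{H^{0,2}}\lesssim\la\eta\ra^2\|\Lambda^{-1/2}u\|_{L^2}\|b\|_{H^{r+2}} .
\end{equation}
The same bound holds, uniformly in $y$, with $b(y,\cdot)$ in place of $b$ on the left. For $u=\mathfrak m(D_x)\rho_\eta[g]$, Lemma \ref{trace} with $j=r-1$ and \eqref{mbound} give
\begin{equation}\label{ubound}
\|\Lambda^{-1/2}u\|_{L^2}\lesssim\|\Lambda^{1/2}\la\eps D_x\ra^{r-1}\rho_\eta[g]\|_{L^2}\lesssim\la\eta\ra^2\|\Lambda^{1/2}\bV'_\eps g\|_{H^{0,-2}} .
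\end{equation}
Integrating the elementary terms \eqref{elem} proves the first estimate.

For the second, by \eqref{J3} it suffices to compare the elementary terms of $\cJ V^\beta\cB g$ and $V^\beta\cB_\sharp\cJ g$. Terms of type (a) are absent from the frozen expression. In the other expression they gain a factor $\delta$ in \eqref{ubound}, because $\mathfrak m=1\le\delta\Lambda$.

Consider a term of type (b). The fields $V_\pm$ act as $v$ on functions independent of $x$. The frozen term is thus $(e^{i\eta\cdot v}\mathfrak m(D_x)\cJ\rho_\eta[g])\star_\theta b(y,\cdot)$, where $b$ is the component of $\bV_0f_*$ or $\nabla_v\bV_0f_*$ that corresponds to $b'$. By \eqref{close}, \eqref{J2} and \eqref{prod2}, we may replace $b'$ by $b$ and commute $\cJ$ with $\mathfrak m(D_x)$, at a relative cost $O(\sqrt\delta)$. By \eqref{star2}, the remaining difference is
\[
\int e^{i(\eta+\eta')\cdot v}\,u(x-\theta\eta')\,\Theta\,d\eta',\qquad
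\Theta=\chi_\delta(x-y)\check b(x+\theta\eta,\eta')-\chi_\delta(x-\theta\eta'-y)\check b(y,\eta').
\]
We have $\||x|\chi_\delta\|_{L^2}\lesssim\sqrt\delta$, $\|\nabla\chi_\delta\|_{L^2}\lesssim1/\sqrt\delta$ and $|\theta|\le\delta$. Therefore
\[
\|\Theta\|_{L^\infty_xL^2_y}+\delta\|\nabla_x\Theta\|_{L^\infty_xL^2_y}\lesssim\sqrt\delta\,\la\eta\ra\la\eta'\ra\|\check b(\cdot,\eta')\|_{W^{1,\infty}} .
\]
By \eqref{mult}, the difference is bounded, in the norm of \eqref{prod2}, by $C\sqrt\delta\la\eta\ra^3\|\Lambda^{-1/2}u\|_{L^2}\|b\|_{H^{r+3}}$. We conclude with \eqref{ubound}.
\end{proof}

\begin{lem}\label{freezeD}
We have $\|\bV'_\eps(\cJ\cD-\cD_\sharp\cJ)S\|_X\lesssim|\log\delta|^{-1}\|\bV_\eps S\|_{X'}$.
\end{lem}

\begin{proof}
\noindent$\bullet$ {\bf Step 1: the generators.} Let $b$ be a component of $\nabla_va_*$ and $|\theta|\le\eps/2$. By \eqref{star1}, the difference $\cJ(b\star_\theta u)-b(y,\cdot)\star_\theta\cJ u$ equals
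\[
\int e^{i\eta\cdot v}\Big[e^{ik\cdot x}\chi_\delta(x-y)u(x+\theta\eta,v-\theta k)-e^{ik\cdot y}\chi_\delta(x+\theta\eta-y)u(x+\theta\eta,v)\Big]\widehat b(d\zeta).
\]
Changing one factor at a time, we bound its $L^2$ norm by
\[
C|b|_1\big((\sqrt\delta+\eps/\sqrt\delta)\|u\|_{L^2}+\eps\|\nabla_vu\|_{L^2}\big)\lesssim\sqrt\delta\,\|u\|_{H^{0,1}} .
\]
We apply this to $u=\nabla_xG$. By \eqref{bracket}, the other contributions to $(L_\sharp\cJ-\cJ L)G$ come from $[\nabla_x,\cJ]$, from $\nabla_xa\circ\nabla_vG$, and from $\nabla_v(a-a_*)\circ\nabla_xG$. With \eqref{aclose} we obtain
\begin{equation}\label{gen}
\|(L_\sharp\cJ-\cJ L)G\|_{L^2}\lesssim\sqrt\delta\,\|\nabla_xG\|_{H^{0,1}}+\delta^{-1/2}\|\la v\ra G\|_{L^2}+\|\nabla_vG\|_{L^2}.
\end{equation}

\noindent$\bullet$ {\bf Step 2: the propagators.} For $s\le t$, let
\[
E(t,s)=\cJ\cU(t,s)-\cU_\sharp(t,s)\cJ=\int_s^t\cU_\sharp(t,t')\big(L_\sharp\cJ-\cJ L(t')\big)\cU(t',s)\,dt' ,
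\]
and let $E(t,s)=0$ for $s>t$. Put $G(t')=\cU(t',s)P_Ng$ and
\[
\mathcal N(t')=\|vG\|_{L^2}+\sum_{|\alpha_x|+|\alpha_v|\le2}N^{-|\alpha_x|}\|\partial_x^{\alpha_x}\partial_v^{\alpha_v}G\|_{L^2}.
\]
The commutator \eqref{comm} does not increase the total number of derivatives, and it adds at most one derivative in $x$. The commutator $[v,L]$ is bounded, by \eqref{Vbracket}. Gronwall's lemma gives
\[
\mathcal N(t')\lesssim e^{CN(t'-s)}\|g\|_*,\qquad\|g\|_*^2=\|g\|_{H^{0,2}}^2+\|vg\|^2_{H^{0,2}} .
\]
Since $N\ge1/\delta$, the right side of \eqref{gen} is at most $C\sqrt\delta N\mathcal N$. Hence $\|E(t,s)P_Ng\|_{L^2}\lesssim\sqrt\delta\,e^{C\tau N}\|g\|_*$.

On the other hand, Proposition \ref{mixing} and \eqref{J1} show that $\la\tau\Lambda\ra^2E$ and $E\la\tau\Lambda\ra^2$ are bounded from $H^{0,2}$ to $H^{0,-2}$. Thus \eqref{block} holds, with $\|\cdot\|_*$ as the norm of the source space, for
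\[
\varphi(\sigma)=C\min\big(\sqrt\delta\,e^{C\sigma},\la\sigma\ra^{-2}\big).
\]
Splitting the integral at $\sigma=|\log\delta|/(4C)$ gives $\|\varphi\|_{L^1(\R_+)}\lesssim|\log\delta|^{-1}$. The $P_N$ are also orthogonal for $\|\cdot\|_*$, so the proof of \eqref{schur} yields
\begin{equation}\label{unweighted}
\|(\cJ\cD-\cD_\sharp\cJ)S\|_X\lesssim|\log\delta|^{-1}\big(\|S\|_{X'}+\|vS\|_{X'}\big).
\end{equation}

\noindent$\bullet$ {\bf Step 3: the weights.} Let $\beta\in\cI_{r-1}$. We have $V^\beta\cD S-\cD V^\beta S=\cD[L,V^\beta]\cD S$. By Theorem \ref{averaging}, the norm of this function in $X$ is at most $CT\|\bV_\eps'S\|_{X'}$. Together with \eqref{J3}, this gives
\[
\|V^\beta(\cJ\cD-\cD_\sharp\cJ)S-(\cJ\cD-\cD_\sharp\cJ)V^\beta S\|_X\lesssim\sqrt\delta\,\|\bV'_\eps S\|_{X'} .
\]
We conclude by applying \eqref{unweighted} to $V^\beta S$, since $vV^\beta S$ is a linear combination of components of $\bV_\eps S$.
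\end{proof}

\subsection{Proof of Proposition \ref{linear}}

By Lemma \ref{bilinear}, $\cB g\in C([0,T];\cH^0_\eps)$, with a bound that may depend on $\eps$. Duhamel's formula reads
\[
g+\cD\cB g=g_1,\qquad g_1=\cU(\cdot,0)g(0)+\cD S,
\]
and Theorem \ref{averaging} shows that $\|\bV_\eps'g\|_X$ is finite. We apply $\cJ$ and obtain
\[
(\Id+\cD_\sharp\cB_\sharp)\cJ g=\cJ g_1-(\cJ\cD-\cD_\sharp\cJ)\cB g-\cD_\sharp(\cJ\cB-\cB_\sharp\cJ)g .
\]
For $\delta$ small, \eqref{J1} and \eqref{J3} give $\|\bV'_\eps\cJ g\|_X\simeq\|\bV'_\eps g\|_X$. Lemmas \ref{frozen}, \ref{freezeB} and \ref{freezeD} then imply
\[
\|\bV_\eps'g\|_X\lesssim\|\bV_\eps'g_1\|_X+|\log\delta|^{-1}\|\bV_\eps'g\|_X .
\]
We fix $\delta$ so small that the last term is absorbed. By Lemma \ref{freezeB}, $\|\bV_\eps\cB g\|_{X'}\lesssim\|\bV_\eps'g_1\|_X$. Theorem \ref{averaging}, applied first to $g_1$ and then to $g$, gives the result. \qed

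\section{End of the proof}\label{sec:end}

\subsection{A nonlinear estimate}

\begin{prop}\label{nonlinear}
Let $m\ge m_0$ and $\eps>0$. Under the assumptions of Proposition \ref{linear} on $\eps$, $T$, $f_*$ and $f$, suppose that $f\in C([0,T];\cH_\eps^m)$ solves \eqref{wigner}. Let $F\in C([0,T];\cH_\eps^{m+1})$ solve \eqref{wigner} with a source $\mathcal E$. Then $g=f-F$ satisfies
\[
\|g(t)\|_{\cH^m_\eps}\le C_1\big(\|g(0)\|_{\cH_\eps^m}+\|\mathcal E\|_{L^1(0,t;\cH_\eps^m)}\big)
\exp\Big(C_1\int_0^t\big(1+\|f\|_{\cH_\eps^m}+\|F\|_{\cH_\eps^{m+1}}\big)\,ds\Big),
\]
where $C_1\ge1$ depends only on $c_0$, $R$, $m$ and the interaction.
\end{prop}

\begin{proof}
We have
\[
\partial_tg+v\cdot\nabla_xg+\{K_\eps F,g\}_\eps+\{K_\eps g,F\}_\eps+\{K_\eps g,g\}_\eps=-\mathcal E .
\]
Apply $\partial^\alpha$ with $1\le|\alpha|\le m$. The terms in which all the derivatives fall on a single factor $g$ add up to $(\partial_t+L+\cB)\partial^\alpha g$. In each other bracket, a factor $g$ carries at most $m-1$ derivatives, and the two factors together carry at most $m$. Since $m-2\ge r-1$, the first estimate of Lemma \ref{bilinear} applies to these brackets. Including the commutator with $v\cdot\nabla_x$, we find that $\partial^\alpha g$ solves \eqref{lin} with
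\[
\|S\|_{\cH^0_\eps}\lesssim\|\mathcal E\|_{\cH^m_\eps}+\big(1+\|f\|_{\cH^m_\eps}+\|F\|_{\cH^{m+1}_\eps}\big)\|g\|_{\cH^m_\eps}.
\]
The same holds for $\alpha=0$, with $S=\{K_\eps g,g\}_\eps-\mathcal E$. Proposition \ref{linear} on $[0,t]$ and Gronwall's lemma conclude the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent$\bullet$ {\bf Existence.}
Let $f_\eps$ solve \eqref{wigner} with datum $e^{\eps^2\Delta_x}f^0$. By dominated convergence, $\bV_\eps f_\eps(0)\to\bV_0f^0$ in $H^M$. Take $f_*=f^0$ and $R=\|f^0\|_{\cH^M_0}+1$. Let $\delta$ and $C_1$ be given by Propositions \ref{linear} and \ref{nonlinear} at regularity $M$, and put $R_1=3C_1R$.

For small $\eps$, consider the largest interval in $[0,\delta]$, starting at $0$, on which $f_\eps$ exists, satisfies \eqref{close}, and has norm at most $R_1$ in $\cH^M_\eps$. On this interval, Proposition \ref{nonlinear} with $F=0$ gives
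\[
\|f_\eps(t)\|_{\cH^M_\eps}\le C_1Re^{C_1(1+R_1)t}.
\]
Duhamel's formula for free transport and \eqref{bilm} give
\[
\|\bV_\eps f_\eps(t)-\bV_0f^0\|_{H^{m_0}}\le\|e^{-tv\cdot\nabla_x}\bV_\eps f_\eps(0)-\bV_0f^0\|_{H^{m_0}}+CtR_1^2 .
\]
There is $T\in(0,\delta]$ such that, for $t\le T$ and all small $\eps$, the two right sides are at most $2C_1R$ and $\delta/2$ respectively. By continuity, the interval contains $[0,T]$.

Thus $\la v\ra^rf_\eps$ is bounded in $L^\infty(0,T;H^M)$, and $\partial_tf_\eps$ is bounded in $L^\infty(0,T;L^2)$. A subsequence converges to some $f$ in $C([0,T];H^{M-1}_{\rm loc})$. Thanks to the weight, $K_0f_\eps\to K_0f$ in $C([0,T];H^1_{\rm loc})$. By the first estimate of Lemma \ref{consistency}, $f$ solves \eqref{landau}.

Since $\bV_\eps f_\eps\to\bV_0f$ in the sense of distributions, $f\in L^\infty(0,T;\cH_0^M)$. Duhamel's formula and \eqref{bilm} then give $f\in C([0,T];\cH_0^{M-1})$. By Proposition \ref{examples}(i), property \eqref{class} holds after decreasing $T$.

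\medskip\noindent$\bullet$ {\bf Uniqueness.}
Let $f$ satisfy \eqref{class}, and let $\tilde f\in C([0,T];\cH^{m_0}_0)$ be a real solution that agrees with $f$ up to a time $t_0<T$. The difference $f-\tilde f$ solves \eqref{lin} with $\eps=0$, $S=0$ and background $(f+\tilde f)/2$. On a short interval starting at $t_0$, this background satisfies \eqref{close} with $f_*=f(t_0)$. Proposition \ref{linear} shows that the two solutions agree beyond $t_0$. Hence they agree on $[0,T]$.

\medskip\noindent$\bullet$ {\bf Convergence.}
Let $f$ satisfy \eqref{class} on $[0,T]$, and let $\delta$ correspond to $c_0$ and $R=1+\sup_t\|f(t)\|_{\cH_0^{m_0}}$. Divide $[0,T]$ into finitely many intervals $[t_j,t_{j+1}]$ of length at most $\delta$, on which $\|f(t)-f(t_j)\|_{\cH_0^{m_0}}\le\delta/3$. For small $\eps$, we also have
\[
\|\bV_\eps f(t)-\bV_0f(t)\|_{H^{m_0}}\le C\eps\le\delta/3 .
\]
By \eqref{embed}, $f$ is bounded in $C([0,T];\cH_\eps^{m+1})$, uniformly in $\eps$. It solves \eqref{wigner} with the source $\mathcal E_\eps(f)$, which is $O(\eps^2)$ in $\cH^m_\eps$ by Lemma \ref{consistency}.

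Let $f_\eps$ now be the maximal solution with datum $f^0_\eps$. As long as $\|f_\eps-f\|_{\cH^m_\eps}\le\delta/3$, it satisfies \eqref{close} on $[t_j,t_{j+1}]$ with $f_*=f(t_j)$. We apply Proposition \ref{nonlinear} with $F=f$ on the successive intervals. Their number does not depend on $\eps$, so
\[
\|f_\eps(t)-f(t)\|_{\cH^m_\eps}\le C\big(\eps^2+\|f_\eps^0-f^0\|_{\cH^m_\eps}\big).
\]
If $\eps_0$ is small, the right side is less than $\delta/6$. By continuity, the solution exists on all of $[0,T]$ and satisfies \eqref{rate}. \qed

\appendix
\section{Proof of Proposition \ref{examples}}\label{app}

Let $\Omega(v)$ be real, with $e\cdot\nabla\Omega\ge c>0$ and $\nabla\Omega\in C^2_b$. For $\Re\lambda>0$, set
\[
\mathcal R_\Omega(u)=\int\frac{u(v)}{\lambda+i\Omega(v)}\,dv=\int_0^\infty e^{-\lambda t}\int e^{-it\Omega}u\,dv\,dt .
\]
Two integrations by parts in the direction $e$ bound the inner integral by $C\la t\ra^{-2}\|u\|_{W^{2,1}}$. For two such phases, the inner integrals also differ by at most $t\|\Omega-\widetilde\Omega\|_{L^\infty}\|u\|_{L^1}$. Integrating the smaller of the two bounds, we get, uniformly in $\lambda$,
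\begin{equation}\label{osc}
|\mathcal R_\Omega(u)|\lesssim\|u\|_{W^{2,1}},\qquad
|\mathcal R_\Omega(u)-\mathcal R_{\widetilde\Omega}(u)|\lesssim\|\Omega-\widetilde\Omega\|_{L^\infty}^{1/3}\|u\|_{W^{2,1}} .
\end{equation}
These bounds apply to $\Omega=\nabla_{e,\kappa}h_\ff$ as soon as $\nabla^2h_\ff\ge c\,\Id$. Moreover, $\|\nabla_{e,\kappa}\ff\|_{W^{2,1}}\lesssim\la\kappa\ra^{-1}\|\ff\|_{W^{3,1}}$ and $\|h_\ff-h_{\tilde\ff}\|_{C^4}\lesssim\|\ff-\tilde\ff\|_{L^1}$. For such profiles in a bounded subset of $W^{3,1}$, we deduce the operator bounds on $C^2_b$
\begin{equation}\label{Pbounds}
\|\cP_\ff\|\lesssim\la\kappa\ra^{-1},\qquad\|\cP_\ff-\cP_{\tilde\ff}\|\lesssim\|\ff-\tilde\ff\|_{W^{3,1}}^{1/3}.
\end{equation}
This proves (i), since the zero profile is $1$-stable.

We turn to (ii). By Sobolev embedding in $x$, the profiles $\ff=f(x,\cdot)$, together with $0$, form a compact set for the norm $\|\la v\ra\ff\|_{W^{3,1}}$. Let $b=(n_s-1)W(0)\ge0$ and
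\[
\ell(\phi)=\mathcal R_{e\cdot v}(i\phi\nabla_{e,\kappa}\ff).
\]

\noindent$\bullet$ {\bf The contact interaction.}
We first show that $|1-b\,\ell(1)|$ is bounded below, uniformly in $(\lambda,e,\kappa,\ff)$. The argument is classical, see \cite{Pen,LewS}. By the decay of the inner integral above, $\ell(1)$ extends continuously to $\Re\lambda\ge0$, jointly in all the parameters. By \eqref{osc} and the Riemann--Lebesgue lemma, it tends to zero uniformly as $|\lambda|+\kappa\to\infty$. By compactness, it suffices to check that $\ell(1)$ is never a positive real number.

Assume $\ff\ne0$. Translating $\lambda$ along the imaginary axis, we may take $u(x)=0$. The marginal $\pi_\ff(\sigma)=\int_{e\cdot v=\sigma}\nabla_{e,\kappa}\ff$ is then odd, of class $C^1$, and negative for $\sigma>0$. For $\Re\lambda>0$,
\[
\ell(1)=\int_\R\frac{i\pi_\ff(\sigma)}{\lambda+i\sigma}\,d\sigma=\int_0^\infty\frac{2\sigma\pi_\ff(\sigma)}{\lambda^2+\sigma^2}\,d\sigma .
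\]
This is negative for real $\lambda\ge0$. It is nonreal if $\Re\lambda>0$ and $\lambda\notin\R$. If $\lambda=i\sigma_0$ with $\sigma_0\ne0$, Plemelj's formula shows that its imaginary part is a nonzero multiple of $\pi_\ff(-\sigma_0)\neq0$. The lower bound follows.

\medskip\noindent$\bullet$ {\bf Positive range.}
We have $\nabla h_\ff-v=O(\varrho)$ in $C^3$, so $\nabla^2h_\ff\ge\frac12\Id$ for small $\varrho$. The constant in the first bound of \eqref{Pbounds} is then independent of $\varrho$. We fix $\kappa_0$ such that $\|\cP_\ff\|\le1/2$ for $\kappa\ge\kappa_0$.

Let $\kappa\le\kappa_0$, and put $\psi(v)=n_sW(0)-W(\varrho v)$. The kernel $W_1(\kappa e)-W_2(v-v')$ differs from $\psi(v)$ by $O(\varrho\la v'\ra)$, and the same holds for derivatives of order at most two in each variable. By \eqref{osc},
\[
\|\cP_\ff\phi-\ell(\phi)\psi\|_{C^2}\lesssim\varrho^{1/3}\|\phi\|_{C^2},\qquad\ell(\psi)=b\,\ell(1)+O(\varrho).
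\]
The operator $\phi\mapsto\phi-\ell(\phi)\psi$ has the inverse $\phi\mapsto\phi+\ell(\phi)\psi/(1-\ell(\psi))$, which is uniformly bounded by the previous step. Hence \eqref{penrose} holds for small $\varrho$. \qed

\end{document}
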